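\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eee}{\mathrm e}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\relint}{relint}
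\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\divop}{div}
\newcommand{\parhead}[1]{\par\addvspace{0.5\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\begin{document}

\title[Convex cones and random complex subspaces]{The phase transition for complex Gaussian measurements and an approximate Crofton formula for convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subseteq\CC^n$ be a convex cone, and let $N_C$ be the number of independent complex Gaussian linear equations that must be imposed before the origin is the only solution in $C$. For real equations, the conic Crofton formula expresses the law of the analogous number through the conic intrinsic volumes of $C$. For complex equations no such formula exists, and the Gaussian comparison argument of Gordon also fails.

We prove that the real answer is nevertheless correct up to a logarithmic number of equations. If $V_C$ is the intrinsic-volume random variable of $C$ and $\tau^2$ is its variance, then the Wasserstein distance satisfies
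\[
 \dW(2N_C,V_C)\leq K\log(2+\tau)
\]
with a universal constant $K$. No assumption is made on the cone, on the dimension, or on the position of the cone relative to the complex structure. It follows that $(2N_C-\E V_C)/\tau$ is asymptotically standard normal if and only if $\tau\to\infty$. This determines the location, the width and the shape of the phase transition for convex recovery from complex Gaussian measurements.

The proof starts from an exact formula for the expected intrinsic volumes of a section by one random complex hyperplane. Three Gaussian integrations by parts show that its leading deviation from the real formula is a discrete derivative. We control this derivative by the variance after subtracting a linear approximation from the projection onto the cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sec:introduction}

\subsection{Conic intrinsic volumes and real Gaussian equations}

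By a convex cone we mean a Borel set $C\subseteq\R^d$ that contains the origin and is closed under addition and under multiplication by nonnegative scalars. If $C$ is closed, we write $\Pi_C$ for the nearest-point map onto $C$ and $C^\circ=\{y:\ip{x}{y}\leq0\text{ for all }x\in C\}$ for its polar. The letter $g$ always denotes a standard Gaussian vector in $\R^d$.

For a polyhedral cone, the \emph{conic intrinsic volume} $\upsilon_k(C)$ is the probability that the smallest face containing $\Pi_C(g)$ has dimension $k$. These functionals extend continuously to all closed convex cones \cite[Proposition~8.2]{MT14}. A cone that is not closed is assigned the intrinsic volumes of its closure. Let $V_C$ be a random variable with $\PP\{V_C=k\}=\upsilon_k(C)$, and put
\[
 \delta=\delta(C)=\E V_C,\qquad \tau^2=\tau^2(C)=\Var(V_C).
\]
The \emph{statistical dimension} $\delta(C)$ equals $\E\norm{\Pi_C(g)}^2$ and is monotone under inclusion \cite[Section~3]{ALMT14}. Moreover, $\tau^2\leq2\delta$ by \cite[Theorem~4.5]{MT14}.

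Impose independent real Gaussian linear equations one at a time, and let $N_C^{\R}$ be the number of equations after which the origin is the only solution in $C$. For a subspace, $N_C^{\R}=\dim C$. For every other closed convex cone, the conic Crofton formula \cite[Section~6.5]{SW08}, \cite[Section~5]{ALMT14} reads
\begin{equation}\label{eq:crofton}
 \PP\{N_C^{\R}>m\}=2\sum_{j\geq0}\upsilon_{m+1+2j}(C),\qquad m\geq0.
\end{equation}
The odd intrinsic volumes sum to $1/2$, by the case $m=0$. Summation over $m$ therefore gives, for every closed convex cone,
\begin{equation}\label{eq:real-mean}
 \E N_C^{\R}\leq\delta(C)+\tfrac12.
\end{equation}

Gordon's theorem on escape through a mesh \cite{Gordon88} bounds $N_C^{\R}$ from above in terms of the Gaussian width; see \cite{CRPW12} for its use in convex recovery. Amelunxen, Lotz, McCoy and Tropp \cite{ALMT14} deduced from \eqref{eq:crofton} that there is a sharp phase transition at $\delta$. Goldstein, Nourdin and Peccati \cite{GNP17} showed that its profile is Gaussian when $\tau^2$ is comparable to $\delta$, and Kabluchko \cite{Kab26} recently reduced the hypothesis to $\tau\to\infty$. We shall need the following results of the last paper.

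\begin{theorem}[Kabluchko]\label{thm:kabluchko}
Let $C$ be a closed convex cone and put $A=\E[\Pi_C(g)g^\T]$.
\begin{enumerate}
\item The matrix $A$ equals $\E[D\Pi_C(g)]$. It is symmetric, its eigenvalues lie in $[0,1]$, and its trace is $\delta$. Furthermore,
\[
 \tr(A-A^2)\leq\tfrac32\tau^2,\qquad \tfrac43\norm{\E\Pi_C(g)}^2\leq\tau^2.
\]
\item There are universal constants $s_0>0$ and $K_0$ such that, if $\tau\geq2$ and $|s|\leq s_0$, then
\[
 \bigl|\E\eee^{s(V_C-\delta)/\tau}-\eee^{s^2/2}\bigr|\leq K_0|s|^3/\tau.
\]
\item Along every sequence of cones with $\tau\to\infty$, the variable $(V_C-\delta)/\tau$ converges in law to a standard Gaussian, and $\tau\upsilon_k(C)-(2\pi)^{-1/2}\eee^{-(k-\delta)^2/(2\tau^2)}\to0$ uniformly in $k$.
\end{enumerate}
\end{theorem}

These are Propositions~5.2, 5.12 and~5.13, Theorem~6.5, and Theorems~1.1 and~1.6 of \cite{Kab26}.

\subsection{Complex Gaussian equations}

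From now on $d=2n$. We identify $\R^d$ with $\CC^n$, keep the real inner product, and write $J$ for multiplication by $i$. Thus $J$ is orthogonal and skew-symmetric. Let $h_1,h_2,\ldots$ be independent standard Gaussian vectors in $\R^d$, and let $G_m$ be the complex $m\times n$ matrix with rows $h_1^*,\ldots,h_m^*$. Its kernel is
\[
 \ker G_m=\{x:\ip{h_j}{x}=\ip{Jh_j}{x}=0\text{ for }1\leq j\leq m\}.
\]
For $m\leq n$, this is a uniformly distributed complex subspace of codimension $m$. For a convex cone $C\subseteq\CC^n$, define
\[
 N_C=\min\{m\geq0:C\cap\ker G_m=\{0\}\}.
\]

Each complex equation consists of two real ones, so one expects $2N_C$ to behave like $N_C^{\R}$. The two real equations are, however, completely dependent, and neither of the standard arguments survives this dependence. The Slepian--Gordon comparison requires $\operatorname{Re}[(1-a)(1-b)]\geq0$, where $a$ and $b$ are inner products of unit vectors. This holds on $[-1,1]$ but fails on the unit disc. The Crofton formula has no exact analogue in terms of $\upsilon_0,\ldots,\upsilon_d$, as the following example shows.

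\begin{example}[Congruent cones with different hitting probabilities]
Let $\varepsilon>0$ be small, and consider in $\CC^2$ the cones
\begin{align*}
 C_1&=\{(x,z):x\geq0,\ z\in\CC,\ |z|\leq\varepsilon x\},\\
 C_2&=\{(x+iy,z):x\geq0,\ y,z\in\R,\ y^2+z^2\leq\varepsilon^2x^2\}.
\end{align*}
They are congruent under a real rotation and hence have the same intrinsic volumes. The kernel of $G_1$ is the line $\{(w,\zeta w):w\in\CC\}$, where $\zeta$ has density $\pi^{-1}(1+|\zeta|^2)^{-2}$. It meets $C_1\setminus\{0\}$ with probability $\varepsilon^2/(1+\varepsilon^2)$. It can meet $C_2\setminus\{0\}$ only if $|\operatorname{Re}\zeta|\leq\varepsilon$ and $|\operatorname{Im}\zeta|\leq\varepsilon^2$, which has probability at most $4\varepsilon^3/\pi$.
\end{example}

Exact formulas for the unitary group belong to Hermitian integral geometry, developed by Alesker \cite{Alesker03}, Bernig and Fu \cite{BF11}, and Bernig, Fu and Solanes \cite{BFS14}. They involve a number of invariants that grows quadratically with the dimension.

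In signal processing, where measurements are often complex, the location of the transition has been found for particular problems. For complex $\ell_1$ minimization it was studied numerically by Yang, Zhang and Xie \cite{YZX12} and computed through state evolution by Maleki, Anitori, Yang and Baraniuk \cite{MAYB13}. Salehi, Abbasi and Hassibi \cite{SAH18} treated the PhaseMax program. The universality theorems of Oymak and Tropp \cite{OT18} and of Abbasi, Salehi and Hassibi \cite{ASH19} are stated for real matrices with independent entries and independent rows, respectively. An asymptotic min--max comparison for matrix-valued variables appears in the recent preprint \cite{MatrixCGMT}. These results concern the leading order. They do not describe the transition inside its window, whose width can be arbitrarily small compared with $\sqrt\delta$.

\subsection{The comparison theorem and the central limit theorem}

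Throughout the paper, $K$ denotes a universal constant whose value may change from line to line, and the constants implicit in $O(\cdot)$ are universal. The Wasserstein distance $\dW(X,Y)$ is the supremum of $|\E f(X)-\E f(Y)|$ over all $1$-Lipschitz functions $f:\R\to\R$.

\begin{theorem}[Complex equations and conic intrinsic volumes]\label{thm:main}
For every $n\geq1$ and every convex cone $C\subseteq\CC^n$,
\begin{equation}\label{eq:main}
 \dW(2N_C,V_C)\leq K\log(2+\tau(C)).
\end{equation}
In particular, $|2\E N_C-\delta(C)|\leq K\log(2+\tau(C))$.
\end{theorem}

The error in \eqref{eq:main} is negligible compared with the fluctuations of $V_C$ as soon as these diverge. We write $\Phi$ for the standard normal distribution function.

\begin{corollary}[Central limit theorem]\label{cor:clt}
Every convex cone $C\subseteq\CC^n$ with $\tau>0$ satisfies
\begin{equation}\label{eq:kolmogorov}
 \sup_{m\geq0}\bigl|\PP\{C\cap\ker G_m=\{0\}\}-\PP\{V_C\leq2m\}\bigr|
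 \leq K\sqrt{\frac{\log(2+\tau)}{\tau}}.
\end{equation}
For a sequence of convex cones $C_j\subseteq\CC^{n_j}$ with $\tau(C_j)>0$,
\[
 \frac{2N_{C_j}-\delta(C_j)}{\tau(C_j)}\xrightarrow{\mathrm d}\mathcal N(0,1)
 \quad\Longleftrightarrow\quad \tau(C_j)\longrightarrow\infty.
\]
\end{corollary}

Both results are proved in Section~\ref{sec:proof-main}. They apply directly to convex recovery. Let $\varphi:\CC^n\to\R$ be convex, let $x_0\in\CC^n$, and let $C$ be the descent cone, consisting of all $y$ such that $\varphi(x_0+sy)\leq\varphi(x_0)$ for some $s>0$. Then $x_0$ is the unique minimizer of $\varphi$ on $\{x:G_mx=G_mx_0\}$ exactly when $C\cap\ker G_m=\{0\}$; see \cite{CRPW12}. Hence
\begin{equation}\label{eq:recovery}
 \PP\{x_0\text{ is recovered from }m\text{ complex measurements}\}
 =\Phi\Bigl(\frac{2m-\delta}{\tau}\Bigr)+o(1)
\end{equation}
as $\tau\to\infty$, uniformly in $m$, $n$, $\varphi$ and $x_0$.

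\begin{example}[Complex basis pursuit]
Let $\varphi(x)=\sum_j|x_j|$. Suppose that $x_0$ has support $S$ of size $s$, where $1\leq s\leq n/2$, and put $\epsilon_j=x_{0,j}/|x_{0,j}|$ for $j\in S$. The polar of the descent cone consists of the vectors $r(\epsilon,w)$ with $r\geq0$ and $|w_j|\leq1$ for $j\notin S$. The value $r_*$ of $r$ at the projection of $g$ onto this cone minimizes the convex function
\[
 \sum_{j\in S}|g_j-r\epsilon_j|^2+\sum_{j\notin S}(|g_j|-r)_+^2.
\]
Since $\E|g_j|=\sqrt{\pi/2}>1$, its derivative at $r=1/2$ is negative with probability tending to one as $s\to\infty$. Thus $\E r_*\geq1/3$ for large $s$. The variance $\tau^2$ is invariant under polarity, so Theorem~\ref{thm:kabluchko}(1) gives $\tau^2\geq\frac43s(\E r_*)^2\geq s/7$. Therefore \eqref{eq:recovery} holds whenever $s\to\infty$, with no restriction on the rate.
\end{example}

We do not know whether the logarithm in \eqref{eq:main} can be removed. We also leave open the corresponding question for two general cones in relative position given by a Haar unitary matrix.

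\subsection{An approximate Crofton formula}

Cutting a cone by two independent real Gaussian hyperplanes lowers its intrinsic-volume random variable by two in distribution, apart from truncation at zero. Theorem~\ref{thm:main} will be obtained by iterating the following complex version of this fact. Put $L=\ker G_1$.

\begin{theorem}[Approximate Crofton formula]\label{thm:one-step}
There are universal constants $\delta_0$ and $K_1$ with the following property. Let $C\subseteq\CC^n$ be a closed convex cone with $\delta\geq\delta_0$, and let $V'$ have the distribution $\PP\{V'=k\}=\E\upsilon_k(C\cap L)$. Then
\begin{equation}\label{eq:one-step}
 \dW(V'+2,V_C)\leq K_1\bigl(\tau\delta^{-3/2}+\delta^{-5/4}\bigr).
\end{equation}
\end{theorem}

Let us explain where this precision comes from. A Kac--Rice computation shows that $\E\upsilon_{k-2}(C\cap L)$ differs from $\upsilon_k(C)$ by a term of relative order $1/k$. This term depends on the position of the faces with respect to $J$. Bounding it in absolute value would cost about $\tau/\delta$ per equation, which is too much over roughly $\delta/2$ equations.

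The essential observation is that the term has the form $(\sigma_k-\sigma_{k+2})/k^2$ for a sequence $(\sigma_k)$ with $\sum_k|\sigma_k|=O(\delta)$. Summation by parts then lowers the cost to $O(1/\delta)$ per equation, and the total to $O(\log\delta)$.

This is still not enough for Corollary~\ref{cor:clt}, because a large linear factor of $C$ increases $\delta$ without changing $\tau$. The sequence $(\sigma_k)$ vanishes when $C$ is a subspace. Following Kabluchko \cite{Kab26}, we approximate $\Pi_C$ by a spectral projection of the matrix $A$, with a mean-square error of order $\tau^2$. This gives $\sum_k|\sigma_k|=O((1+\tau)\sqrt\delta)$, and leads to \eqref{eq:one-step}.

\subsection{Organization of the paper}

Section~\ref{sec:projections} studies how the Gaussian projection onto a polyhedral cone interacts with $J$. There we introduce the sequence $(\sigma_k)$ and bound it by the variance. In Section~\ref{sec:sections} we compute the intrinsic volumes of a complex hyperplane section and prove Theorem~\ref{thm:one-step}. Section~\ref{sec:proof-main} sums the errors along successive sections and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:clt}. A Gaussian moment calculation is deferred to the appendix.

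\section{Gaussian projections and the complex structure}
\label{sec:projections}

In this section $C\subseteq\R^d$ is a polyhedral cone. We first introduce the quantities that describe its faces relative to $J$. We then derive the linear relations among their expectations, and finally estimate the one sequence that these relations leave undetermined.

\subsection{Faces, radii and admissible variables}

For a face $F$ of $C$, let $P_F$ be the orthogonal projection onto $\spanop F$ and let $F^\diamond=C^\circ\cap F^\perp$ be the normal cone. The sets $\relint F+F^\diamond$ partition $\R^d$, and $\Pi_C=P_F$ on the set corresponding to $F$. Letting $F$ be the face determined by $g$, we write
\[
 u=\Pi_C(g),\qquad v=g-u,\qquad P=P_F,\qquad V=\dim F,\qquad t=\norm u.
\]
Then $V$ has the law of $V_C$, and $Du=P$ almost everywhere. On $\{V\geq1\}$, put $e=u/t$ and
\begin{equation}\label{eq:invariants}
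 \alpha=\norm{PJe}^2,\quad
 \beta=\ip{v}{Je},\quad
 \eta=\norm{PJv}^2,\quad
 \omega=\ip{PJe}{PJv},\quad
 \nu=\norm{PJP}_{\HS}^2.
\end{equation}
On $\{V=0\}$, these five quantities are set to zero. Note that $0\leq\alpha\leq1$ and $0\leq\nu\leq V$. Since $\ip{PJv}{e}=-\beta$, we also have $\beta^2\leq\eta$.

We call a random variable \emph{admissible} if it is a function of $(F,e,v)$. The variable $V$ and all the variables in \eqref{eq:invariants} are admissible. Conditionally on $(F,e,v)$ with $\dim F=k\geq1$, the radius $t$ has the chi density $f_k(t)$, which is proportional to $t^{k-1}\eee^{-t^2/2}$. These densities satisfy
\begin{equation}\label{eq:chi}
 t^2f_k=kf_{k+2},\qquad (tf_k)'=(k-t^2)f_k.
\end{equation}
For an admissible variable $X$, we use the abbreviation
\[
 [X]_k=\E[X\mathbf 1_{\{V=k\}}].
\]

We shall use Gaussian integration by parts in the form
\begin{equation}\label{eq:ibp}
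 \E\ip{U(g)}{g}=\E\divop U(g),
\end{equation}
valid for locally Lipschitz vector fields $U$ such that $U$ and $DU$ grow at most polynomially. If $B$ is skew-symmetric, the choice $U(x)=f(x)Bx$ gives
\begin{equation}\label{eq:rotation}
 \E\ip{\nabla f(g)}{Bg}=0.
\end{equation}

The function $\rho=\ip{Ju}{g}=t\beta$ will be differentiated repeatedly. Its gradient is $Ju-PJg$. Moreover, $\nabla t=e$ wherever $t>0$. Hence, almost everywhere,
\begin{equation}\label{eq:derivatives}
\begin{gathered}
 \divop(Ju)=\tr(JP)=0,\qquad \ip{\nabla t}{Ju}=0,\qquad \ip{\nabla t}{Jg}=-\beta,\\
 \ip{\nabla\rho}{Ju}=t^2-\ip{Ju}{PJg}=t^2(1-\alpha)-t\omega,\\
 \ip{\nabla\rho}{Jg}=t^2-\norm{PJg}^2=t^2(1-\alpha)-2t\omega-\eta.
\end{gathered}
\end{equation}

\subsection{Three integrations by parts}

The next proposition is the source of the cancellation described in the introduction. The third integration by parts in its proof is a weighted second-order Stein formula; compare \cite{BZ21}.

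\begin{proposition}[Relations between adjacent face dimensions]\label{prop:relations}
For $k\geq1$, define $\sigma_k=[\nu-V\alpha]_k$. Then
\begin{equation}\label{eq:relations}
 [V\beta^2-\eta]_k=\sigma_k,\qquad k[1-\alpha-\beta^2]_k=\sigma_{k+2}.
\end{equation}
Consequently, the variable
\begin{equation}\label{eq:R}
 R=3\nu+2\eta-V(1+2\alpha+\beta^2)
\end{equation}
satisfies $[R]_k=\sigma_k-\sigma_{k+2}$ for every $k\geq1$.
\end{proposition}

\begin{proof}
Fix $w\in C_c^\infty(0,\infty)$, and write $w$ and $w'$ for $w(t)$ and $w'(t)$. The second identity in \eqref{eq:chi} shows that, for integrable admissible $X$,
\begin{equation}\label{eq:radial}
 \E[tw'X]=\E[w(t^2-V)X].
\end{equation}

\parhead{Step 1: The field $Ju$.}
Apply \eqref{eq:ibp} to $U=w\rho Ju$. The left-hand side is $\E[w\rho^2]$, so \eqref{eq:derivatives} gives
\begin{equation}\label{eq:first}
 \E[wt^2(1-\alpha-\beta^2)]=\E[wt\omega].
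\end{equation}

\parhead{Step 2: Rotation of the phase.}
Apply \eqref{eq:rotation} with $f=w\rho$ and $B=J$. This gives
\[
 \E\bigl[w\bigl(t^2(1-\alpha)-2t\omega-\eta\bigr)-tw'\beta^2\bigr]=0.
\]
By \eqref{eq:radial} and \eqref{eq:first}, it follows that
\begin{equation}\label{eq:second}
 \E[w(V\beta^2-\eta)]=\E[wt\omega].
\end{equation}

\parhead{Step 3: The square of the Jacobian.}
A smooth divergence-free field $U$ satisfies $\divop(DU\,U)=\tr((DU)^2)$. By mollification, the same holds in the sense of distributions for the Lipschitz field $U=Ju$. Indeed, its mollifications are divergence-free, and their derivatives converge boundedly almost everywhere. For this field, $DU\,U=JPJu$ and $\tr((DU)^2)=\tr((PJP)^2)=-\nu$. Testing against $w$ times the Gaussian density, we obtain
\[
 \E[w\nu]=\E\ip{w'e-wg}{JPJu}=\E[-tw'\alpha+w(t^2\alpha+t\omega)].
\]
Another use of \eqref{eq:radial} yields
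\begin{equation}\label{eq:third}
 \E[w(\nu-V\alpha)]=\E[wt\omega].
\end{equation}

\parhead{Step 4: Separation of the dimensions.}
The left-hand sides of \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} agree for every $w$. Using the first identity in \eqref{eq:chi}, we conclude that
\[
 \sum_{k\geq1}k[1-\alpha-\beta^2]_kf_{k+2}
 =\sum_{k\geq1}[V\beta^2-\eta]_kf_k
 =\sum_{k\geq1}\sigma_kf_k
\]
on $(0,\infty)$. The functions $f_k$ are linearly independent, which proves \eqref{eq:relations}. Finally,
\[
 R=3(\nu-V\alpha)-2(V\beta^2-\eta)-V(1-\alpha-\beta^2),
\]
so $[R]_k=3\sigma_k-2\sigma_k-\sigma_{k+2}$.
\end{proof}

\subsection{Moment estimates}

Although $v$ can have norm of order $\sqrt d$, the quantities in \eqref{eq:invariants} admit bounds that do not involve the ambient dimension.

\begin{lemma}[Dimension-free moments]\label{lem:moments}
Suppose that $\delta\geq1$. Then
\begin{equation}\label{eq:moments}
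 \norm{t^2-\delta}_{L^8}+\norm{V-\delta}_{L^8}+\norm{\rho}_{L^8}\leq K\sqrt\delta.
\end{equation}
Moreover, the variable $Y=(1+\beta^2)(1+\beta^2+\eta/V)$ satisfies
\begin{equation}\label{eq:Y}
 \E[Y\mathbf 1_{\{V\geq\delta/2\}}]\leq K.
\end{equation}
\end{lemma}

\begin{proof}
The radius $t$ is a $1$-Lipschitz function of $g$, and $\E t^2=\delta$. Gaussian concentration gives $\norm{t-\sqrt\delta}_{L^{16}}\leq K$, which bounds the first term in \eqref{eq:moments}. The second is at most the first, because $V=\E[t^2\mid V]$.

Let $p\geq2$ be even. By \eqref{eq:rotation} with $f=\rho^{p-1}$ and $B=J$,
\begin{equation}\label{eq:weighted}
 \E[\rho^{p-2}\norm{PJg}^2]=\E[\rho^{p-2}t^2].
\end{equation}
Now apply \eqref{eq:ibp} to $U=\rho^{p-1}Ju$. Since $|\ip{Ju}{PJg}|\leq(t^2+\norm{PJg}^2)/2$, we get
\[
 \E\rho^p=(p-1)\E\bigl[\rho^{p-2}(t^2-\ip{Ju}{PJg})\bigr]\leq2(p-1)\E[\rho^{p-2}t^2].
\]
H\"older's inequality gives $\norm{\rho}_{L^p}^2\leq2(p-1)\norm{t}_{L^p}^2$. This completes the proof of \eqref{eq:moments}.

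Next, $\eta\leq2\norm{PJg}^2+2t^2$. Hence \eqref{eq:weighted} implies $\E\eta\leq4\delta$ and $\E[\eta\rho^2]\leq4\E[t^2\rho^2]\leq K\delta^2$. Integrating out the radius, we obtain
\[
 \E[V\beta^2]=\E\rho^2\leq K\delta,\qquad
 \E[V^2\beta^4]\leq\E\rho^4\leq K\delta^2,\qquad
 \E[V\beta^2\eta]=\E[\rho^2\eta]\leq K\delta^2.
\]
Together with $\E\eta\leq4\delta$, these bounds give \eqref{eq:Y}.
\end{proof}

\subsection{Subtracting the linear part of the projection}

We now bound the sequence $(\sigma_k)$ in terms of the variance.

\begin{proposition}[The defect is controlled by the variance]\label{prop:defect}
For every polyhedral cone,
\begin{equation}\label{eq:defect}
 \sum_{k\geq1}|\sigma_k|\leq K(1+\tau)\sqrt\delta.
\end{equation}
\end{proposition}

\begin{proof}
Since $\norm{PJu}^2=t^2\alpha$, integrating out the radius gives $\sigma_k=\E[(\nu-\norm{PJu}^2)\mathbf 1_{\{V=k\}}]$. Therefore
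\begin{equation}\label{eq:defect-L1}
 \sum_{k\geq1}|\sigma_k|\leq\E\bigl|\nu-\norm{PJu}^2\bigr|.
\end{equation}
We shall show that both terms on the right are close to the same constant.

\parhead{Step 1: The approximating subspace.}
Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $A=\E P$. Let $Q$ be the orthogonal projection onto the sum of the eigenspaces with eigenvalue greater than $1/2$, and put $\kappa^2=\sum_j\min\{\lambda_j,1-\lambda_j\}$. By Theorem~\ref{thm:kabluchko}(1),
\[
 \tr Q\leq2\delta,\qquad \kappa^2\leq2\tr(A-A^2)\leq3\tau^2.
\]
The nuclear norm of $A-Q$ is $\kappa^2$. Expanding the squares also shows that
\begin{equation}\label{eq:kappa}
 \E\norm{u-Qg}^2=\E\norm{P-Q}_{\HS}^2=\delta-2\tr(AQ)+\tr Q=\kappa^2.
\end{equation}

\parhead{Step 2: Skew-symmetric directions.}
We claim that every skew-symmetric $B$ with $\norm B_{\op}\leq1$ satisfies
\begin{equation}\label{eq:skew}
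 \E\norm{(P-Q)Bg}^2\leq\kappa^2.
\end{equation}
Put $Z=I-2Q$. Because $P$ and $Q$ are orthogonal projections, $\norm{(P-Q)y}^2=\ip{Zy}{(P-Q)y}$ for every $y$. Applying \eqref{eq:rotation} to $f=\ip{ZBg}{u-Qg}$ thus gives
\[
 \E\norm{(P-Q)Bg}^2=-\E\ip{ZB^2g}{u-Qg}=-\tr\bigl((ZB^2)^\T(A-Q)\bigr).
\]
Since $\norm{ZB^2}_{\op}\leq1$, the last expression is at most the nuclear norm of $A-Q$. This proves \eqref{eq:skew}.

\parhead{Step 3: The direction $JQg$.}
Write $JQ=B_1+H$, where $B_1=QJQ$ and $H=(I-Q)JQ$. The matrices $B_1$ and $B_2=H-H^\T$ are skew-symmetric and have operator norm at most one. The range of $H$ lies in the kernel of $Q$, and the range of $H^\T$ lies in the range of $Q$. Hence
\[
 (P-Q)Hg=PHg,\qquad (P-Q)B_2g=PHg+(I-P)H^\T g.
\]
The last two summands are orthogonal, so $\norm{(P-Q)Hg}\leq\norm{(P-Q)B_2g}$. Two applications of \eqref{eq:skew} now give $\norm{(P-Q)JQg}_{L^2}\leq2\kappa$. Since
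\[
 PJu-B_1g=PJ(u-Qg)+(P-Q)JQg,
\]
we deduce from \eqref{eq:kappa} that $\norm{PJu-B_1g}_{L^2}\leq3\kappa$.

\parhead{Step 4: Conclusion.}
Put $\nu_0=\norm{B_1}_{\HS}^2$. The vectors $PJu$ and $B_1g$ have $L^2$ norms at most $\sqrt{2\delta}$, so Step~3 and the Cauchy--Schwarz inequality give
\[
 \E\bigl|\norm{PJu}^2-\norm{B_1g}^2\bigr|\leq K\kappa\sqrt\delta.
\]
The quadratic form $\norm{B_1g}^2$ has mean $\nu_0$ and variance at most $2\tr Q\leq4\delta$. Finally, $\norm{PJP-B_1}_{\HS}\leq2\norm{P-Q}_{\HS}$, so \eqref{eq:kappa} gives $\E|\nu-\nu_0|\leq K\kappa\sqrt\delta$. Substituting these three estimates into \eqref{eq:defect-L1} proves \eqref{eq:defect}.
\end{proof}

\section{Sections by a random complex hyperplane}
\label{sec:sections}

We keep the notation of Section~\ref{sec:projections} and assume that $C$ is polyhedral until the last step of the proof of Theorem~\ref{thm:one-step}. Let $h$ be a standard Gaussian vector independent of $g$, and let $L=\{h,Jh\}^\perp$. Our aim is to compare the intrinsic volumes of $C\cap L$ with those of $C$.

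\subsection{An exact formula}

For two vectors $x,y$, let $\Delta(x,y)=\norm x^2\norm y^2-\ip xy^2$ be their Gram determinant. Given $(F,e,v)$, let $\tilde h$ be a standard Gaussian vector in the $J$-invariant subspace $\{e,Je\}^\perp$, and let $v_0=v-\beta Je$ be the component of $v$ in that subspace. Define the admissible polynomial
\begin{equation}\label{eq:Gamma}
 \Gamma(r)=\E_{\tilde h}\,\Delta\bigl(P(\tilde h-rv_0),PJ(\tilde h-rv_0)\bigr).
\end{equation}

\begin{proposition}[Intrinsic volumes of a complex section]\label{prop:exact}
For every $k\geq3$, we have $\E\upsilon_{k-2}(C\cap L)=[W]_k$, where, on $\{V=k\}$,
\begin{equation}\label{eq:W}
 W=\frac1{k-2}\int_0^\infty r(1+r^2)^{-(k+2)/2}\eee^{-r^2\beta^2/2}\,\Gamma(r)\dd r.
\end{equation}
\end{proposition}

\begin{proof}
\parhead{Step 1: The faces of the section.}
If $x_1,x_2$ are linearly independent over $\R$, then so are the complex numbers $h^*x_1$ and $h^*x_2$, almost surely. Indeed, their real determinant is a polynomial in $h$. It is not identically zero, as one sees by treating separately the cases where $x_1,x_2$ are independent and dependent over $\CC$. Thus, almost surely, the map $x\mapsto h^*x$ has real rank $\min\{\dim F,2\}$ on the span of every face $F$.

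It follows that the $(k-2)$-dimensional faces of $C\cap L$ are the sets $F\cap L$ with $\dim F=k$ and $L\cap\relint F\neq\varnothing$. Such a face has relative interior $L\cap\relint F$ and normal cone $F^\diamond+L^\perp$. Writing $\gamma$ for the standard Gaussian measure, we obtain
\begin{equation}\label{eq:section-faces}
 \upsilon_{k-2}(C\cap L)=\sum_{\dim F=k}\gamma\bigl((L\cap\relint F)+F^\diamond+L^\perp\bigr).
\end{equation}

Fix a face $F$ of dimension $k$, and put $\Delta_F(h)=\Delta(P_Fh,P_FJh)$. In the rest of the proof, $u$ and $v$ are integration variables. The linear map
\[
 (u,v,y)\mapsto u+v+y_1h+y_2Jh
\]
from $(L\cap\spanop F)\times F^\perp\times\R^2$ to $\R^d$ has Jacobian $\Delta_F(h)^{1/2}$, and $u$ is orthogonal to the other summands. The term of \eqref{eq:section-faces} corresponding to $F$ is therefore
\begin{equation}\label{eq:face-term}
 (2\pi)^{-d/2}\int_{L\cap\relint F}\int_{F^\diamond}\int_{\R^2}
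 \Delta_F(h)^{1/2}\,\eee^{-\norm u^2/2-\norm{v+y_1h+y_2Jh}^2/2}\dd y\dd v\dd u.
\end{equation}

\parhead{Step 2: Averaging over the hyperplane.}
For $u\neq0$, the pair $(\ip hu,\ip{Jh}u)$ has density $(2\pi\norm u^2)^{-1}$ at the origin. Conditionally on its vanishing, $h$ is a standard Gaussian vector $\tilde h$ in $\{u,Ju\}^\perp$. For measurable $\psi\geq0$, the weighted Kac--Rice formula \cite[Chapter~6]{AW09} gives
\[
 \E\int_{L\cap\relint F}\psi(u,h)\dd u
 =\int_F\frac{\E[\Delta_F(\tilde h)^{1/2}\psi(u,\tilde h)]}{2\pi\norm u^2}\dd u.
\]
In this linear setting, it is simply the coarea formula for the two projections of the incidence manifold $\{(u,h):u\neq0,\ h^*u=0\}$.

In polar coordinates, $y_1\tilde h+y_2J\tilde h=r\eee^{\theta J}\tilde h$. Both $\Delta_F$ and the law of $\tilde h$ are invariant under $\eee^{\theta J}$, so the integral over $\theta$ contributes $2\pi$. The expectation of \eqref{eq:face-term} becomes
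\begin{equation}\label{eq:averaged}
 (2\pi)^{-d/2}\int_F\frac{\eee^{-\norm u^2/2}}{\norm u^2}
 \int_0^\infty r\int_{F^\diamond}\E\bigl[\Delta_F(\tilde h)\eee^{-\norm{v+r\tilde h}^2/2}\bigr]\dd v\dd r\dd u.
\end{equation}

\parhead{Step 3: Completing the square.}
Put $\lambda=\sqrt{1+r^2}$ and replace $v$ by $\lambda v$. This preserves $F^\diamond$ and produces the factor $\lambda^{d-k}$. We have
\[
 \norm{\tilde h}^2+\norm{\lambda v+r\tilde h}^2
 =\norm{\lambda\tilde h+rv_0}^2+\norm v^2+r^2\beta^2.
\]
Take $\lambda\tilde h+rv_0$ as the new variable in the $(d-2)$-dimensional Gaussian integral. Since $\Delta_F$ is homogeneous of degree four, this gives
\[
 \E\bigl[\Delta_F(\tilde h)\eee^{-\norm{\lambda v+r\tilde h}^2/2}\bigr]
 =\lambda^{-(d-2)-4}\,\eee^{-\norm v^2/2-r^2\beta^2/2}\,\Gamma(r).
\]
The total power of $\lambda$ is $-(k+2)$. Summing \eqref{eq:averaged} over the faces of dimension $k$, we find that
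\[
 \E\upsilon_{k-2}(C\cap L)=\E\bigl[(k-2)t^{-2}W\mathbf 1_{\{V=k\}}\bigr].
\]
The variable $W$ is admissible, and the inverse square of a chi variable with $k$ degrees of freedom has mean $1/(k-2)$. This proves the proposition.
\end{proof}

\subsection{Expansion of the weight}

The variable $R$ from \eqref{eq:R} now appears as the first correction to the value $W=1$.

\begin{lemma}[First-order expansion]\label{lem:expansion}
On $\{V=k\}$ with $k\geq8$,
\begin{equation}\label{eq:expansion}
 \Bigl|W-1-\frac R{k^2}\Bigr|\leq\frac{KY}{k^2},
\end{equation}
where $Y$ is defined in Lemma~\ref{lem:moments}.
\end{lemma}

\begin{proof}
Put $p=PJe$, so that $p\perp e$ and $\norm p^2=\alpha$. The orthogonal projection onto $\{e,Je\}^\perp$ is $I-ee^\T-(Je)(Je)^\T$, and it commutes with $J$. Hence $P\tilde h$ and $PJ\tilde h$ have the same covariance matrix $M$, and their cross-covariance $S=\E[PJ\tilde h(P\tilde h)^\T]$ is a skew-symmetric contraction. Explicitly,
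\[
 M=P-ee^\T-pp^\T,\qquad S=PJP-pe^\T+ep^\T.
\]
The matrix $S$ is obtained from $PJP$ by deleting the row and column corresponding to $e$. Thus
\[
 \tr M=k-1-\alpha,\qquad \norm M_{\HS}^2=k-2+(1-\alpha)^2,\qquad \norm S_{\HS}^2=\nu-2\alpha.
\]
The shifts in \eqref{eq:Gamma} are $r$ times the vectors $a=-Pv_0=\beta p$ and $b=-PJv_0=-PJv-\beta e$. Their squared norms are $\alpha\beta^2$ and $\eta-\beta^2$. Lemma~\ref{lem:gram} in the appendix, together with $\beta^2\leq\eta$, gives $\Gamma(r)=\Gamma_0+\Gamma_1r^2+\Gamma_2r^4$, where
\begin{equation}\label{eq:coefficients}
\begin{gathered}
 \Gamma_0=(k-1)(k-2)-2\alpha(k+1)+3\nu,\\
 \Gamma_1=k\eta+O(k\beta^2+\eta),\qquad 0\leq\Gamma_2\leq\beta^2\eta.
\end{gathered}
\end{equation}

The integrals $\int_0^\infty r^{2j+1}(1+r^2)^{-(k+2)/2}\dd r$ for $j=0,1,2$ are, respectively,
\[
 \frac1k,\qquad \frac2{k(k-2)},\qquad \frac8{k(k-2)(k-4)}.
\]
For $x\geq0$ we have $\eee^{-x}=1-x+O(x^2)$ and $\eee^{-x}=1+O(x)$. We use the first expansion for the term of \eqref{eq:W} containing $\Gamma_0$, and the second for the term containing $\Gamma_1$. This yields
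\[
 W=\frac{\Gamma_0}{k(k-2)}\Bigl(1-\frac{\beta^2}{k-2}+O\Bigl(\frac{\beta^4}{k^2}\Bigr)\Bigr)
 +\frac{2\Gamma_1}{k(k-2)^2}\Bigl(1+O\Bigl(\frac{\beta^2}k\Bigr)\Bigr)
 +O\Bigl(\frac{\beta^2\eta}{k^4}\Bigr).
\]
Since $0\leq\alpha\leq1$ and $0\leq\nu\leq k$, it follows from \eqref{eq:coefficients} that
\[
 \frac{\Gamma_0}{k(k-2)}=1+\frac{3\nu-k(1+2\alpha)}{k^2}+O(k^{-2}),\qquad
 \frac{2\Gamma_1}{k(k-2)^2}=\frac{2\eta}{k^2}+O\Bigl(\frac{\beta^2+\eta/k}{k^2}\Bigr).
\]
The main terms add up to $1+R/k^2$, and every remaining term is $O(Y/k^2)$.
\end{proof}

\subsection{Concentration after one section}

The expansion will be used only for $k$ close to $\delta$. The next lemma allows us to discard the other values, including those to which Proposition~\ref{prop:exact} does not apply.

\begin{lemma}[Concentration for the section]\label{lem:section-tail}
If $\delta\geq1$, then the variable $V'$ of Theorem~\ref{thm:one-step} satisfies $\norm{V'-\delta}_{L^8}\leq K\sqrt\delta$.
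\end{lemma}

\begin{proof}
Put $t'=\norm{\Pi_{C\cap L}(g)}$, and realize $V'$ as the dimension of the smallest face of $C\cap L$ containing this projection. Then $\E[t'^2\mid h,V']=V'$, so it suffices to bound $\norm{t'^2-\delta}_{L^8}$.

The norm of the projection onto a cone is the distance to its polar, and $(C\cap L)^\circ=C^\circ+L^\perp$. Consequently,
\[
 t'=\inf_{r\geq0,\ \theta\in[0,2\pi]}\norm{\Pi_C(g+r\eee^{\theta J}h)}.
\]
For $(\phi,\theta)\in\Omega=[0,\pi/2]\times[0,2\pi]$, define
\[
 x=g\cos\phi+\eee^{\theta J}h\sin\phi,\qquad
 x'=-g\sin\phi+\eee^{\theta J}h\cos\phi,\qquad
 \xi(\phi,\theta)=\norm{\Pi_C(x)}^2-\delta.
\]
By homogeneity, $\min_\Omega\xi\leq t'^2-\delta\leq\xi(0,0)$. Hence $|t'^2-\delta|\leq\max_\Omega|\xi|$.

The function $\norm{\Pi_C(\cdot)}^2$ has gradient $2\Pi_C$, and $\eee^{\theta J}h=x\sin\phi+x'\cos\phi$. Therefore
\[
 \partial_\phi\xi=2\ip{\Pi_C(x)}{x'},\qquad
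 \partial_\theta\xi=2\sin^2\phi\,\ip{\Pi_C(x)}{Jx}+2\sin\phi\cos\phi\,\ip{\Pi_C(x)}{Jx'}.
\]
At each point of $\Omega$, the vectors $x$ and $x'$ are independent standard Gaussians, and $\ip{\Pi_C(x)}{Jx}$ has the law of $-\rho$. By \eqref{eq:moments}, the variable $\xi$ and its two partial derivatives have $L^8$ norms at most $K\sqrt\delta$. The Sobolev inequality
\[
 \max_\Omega|\xi|^8\leq K\int_\Omega\bigl(|\xi|^8+\norm{\nabla\xi}^8\bigr)
\]
now gives $\E\max_\Omega|\xi|^8\leq K\delta^4$, as required.
\end{proof}

\subsection{Proof of the approximate Crofton formula}

\begin{proof}[Proof of Theorem~\ref{thm:one-step}]
Suppose first that $C$ is polyhedral. Let $f$ be $1$-Lipschitz; we may assume that $f(\delta)=0$. Put $\ell=\delta^{3/4}$ and
\[
 \tilde f(x)=f(x)\min\bigl\{1,(2-|x-\delta|/\ell)_+\bigr\}.
\]
This function is $3$-Lipschitz and is bounded in absolute value by $2\ell$. If $\delta_0$ is sufficiently large, it is supported in $[\delta/2,2\delta]\subseteq[8,\infty)$. Furthermore, $|f(x)-\tilde f(x)|\leq|x-\delta|^8/\ell^7$. By Lemmas~\ref{lem:moments} and~\ref{lem:section-tail}, replacing $f$ by $\tilde f$ changes each of $\E f(V)$ and $\E f(V'+2)$ by at most $K\delta^{-5/4}$.

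Put $\psi(x)=\tilde f(x)/x^2$ on the support of $\tilde f$, and $\psi(x)=0$ elsewhere. Then $|\psi|\leq K\delta^{-5/4}$, and $\psi$ has Lipschitz constant at most $K\delta^{-2}$. Proposition~\ref{prop:exact}, Lemma~\ref{lem:expansion} and \eqref{eq:Y} give
\[
 \E\tilde f(V'+2)-\E\tilde f(V)=\sum_k\tilde f(k)[W-1]_k
 =\sum_k\psi(k)[R]_k+O(\delta^{-5/4}).
\]
By Proposition~\ref{prop:relations}, summation by parts, and Proposition~\ref{prop:defect},
\[
 \Bigl|\sum_k\psi(k)[R]_k\Bigr|
 =\Bigl|\sum_k\bigl(\psi(k)-\psi(k-2)\bigr)\sigma_k\Bigr|
 \leq K(1+\tau)\delta^{-3/2}.
\]
This proves \eqref{eq:one-step} for polyhedral cones.

A general closed convex cone $C$ is the intersection of a decreasing sequence of polyhedral cones $C_j$, and $\delta(C_j)\geq\delta(C)$. For every $L$, the sections $C_j\cap L$ decrease to $C\cap L$. A decreasing sequence of closed cones converges to its intersection in the conic Hausdorff metric. We may therefore pass to the limit in \eqref{eq:one-step} by continuity of the intrinsic volumes.
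\end{proof}

\section{Proof of the comparison theorem and the central limit theorem}
\label{sec:proof-main}

We now impose the complex equations one after another. The bound in Theorem~\ref{thm:one-step} involves the variance of the current section, which is random and need not be monotone. We shall control it by applying the same theorem to a suitable Lipschitz function.

We first note a consequence of Theorem~\ref{thm:kabluchko}(2). If $\tau\geq2$, it gives $\E(V_C-\delta)^4\leq K\tau^4$, and H\"older's inequality then yields $\E|V_C-\delta|\geq\tau/K$. Since $\E|V_C-\delta|\leq2\E|V_C-x|$ for every real $x$, we obtain
\begin{equation}\label{eq:absolute-deviation}
 \E|V_C-x|\geq\tau/K,\qquad x\in\R,\quad\tau\geq2.
\end{equation}

\subsection{The accumulated error}

Let $C$ be a closed convex cone, and continue to write $\delta=\delta(C)$ and $\tau=\tau(C)$. For $m\geq0$, put
\[
 C_m=C\cap\ker G_m,\qquad \delta^{(m)}=\delta(C_m),\qquad \tau^{(m)}=\tau(C_m),
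\]
and let $\mathcal F_m$ be the $\sigma$-field generated by $h_1,\ldots,h_m$. Because a cone's variance is at most twice its statistical dimension, we may enlarge $\delta_0$ so that $\delta_0\geq32$ and the right-hand side of \eqref{eq:one-step} is always at most one. Define
\[
 T=\min\{m\geq0:\delta^{(m)}<\delta_0\}.
\]
Then $T\leq N_C\leq n$ almost surely. For $m<T$, let $\varepsilon_m$ be the right-hand side of \eqref{eq:one-step} for the cone $C_m$, and set
\[
 \mathcal E=\E\sum_{m<T}\varepsilon_m\leq n.
\]

For a $1$-Lipschitz function $f$, consider the process
\[
 \Psi_m(f)=\sum_k\upsilon_k(C_m)f(k+2m).
\]
Theorem~\ref{thm:one-step} says that $|\E[\Psi_{m+1}(f)\mid\mathcal F_m]-\Psi_m(f)|\leq\varepsilon_m$ on $\{m<T\}$. Hence every stopping time $S\leq T$ satisfies
\begin{equation}\label{eq:stopping}
 |\E\Psi_S(f)-\E f(V_C)|\leq\mathcal E.
\end{equation}
The choice $f(x)=x$ also shows that $\E[\delta^{(m+1)}\mid\mathcal F_m]\leq\delta^{(m)}-1$ on $\{m<T\}$. By optional stopping,
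\begin{equation}\label{eq:remaining-time}
 \E[T-S\mid\mathcal F_S]\leq\delta^{(S)}.
\end{equation}

\begin{proposition}[A logarithmic bound for the total error]\label{prop:total-error}
For every closed convex cone, $\mathcal E\leq K\log(2+\tau)$.
\end{proposition}

\begin{proof}
For $j\geq4$, let $I_j$ be the set of times $m<T$ with $2^j<\delta^{(m)}\leq2^{j+1}$. These sets partition $\{0,\ldots,T-1\}$. Applying \eqref{eq:remaining-time} at the first time in $I_j$, or at $T$ if there is none, gives $\E|I_j|\leq2^{j+1}$.

\parhead{Sections with small variance.}
If $m\in I_j$ and $\tau^{(m)}\leq2^{j/4}$, then $\varepsilon_m\leq K2^{-5j/4}$. The total contribution of such times to $\mathcal E$ is at most $K\sum_j2^{-j/4}\leq K$.

\parhead{Sections with large variance.}
Let $S_j$ be the first $m\in I_j$ with $\tau^{(m)}>2^{j/4}$, and put $S_j=T$ if there is none. For every $m\in I_j$, the bound $\tau^{(m)}\leq(2\delta^{(m)})^{1/2}$ gives $\varepsilon_m\leq K2^{-j}$. By \eqref{eq:remaining-time}, the remaining times in $I_j$ contribute at most
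\[
 K2^{-j}\,\E[T-S_j]\leq K\,\PP\{S_j<T\}.
\]

To estimate this probability, take $f(x)=|x-\delta|$. On $\{S_j<T\}$ we have $\tau^{(S_j)}>2^{j/4}\geq2$, so \eqref{eq:absolute-deviation}, applied to $C_{S_j}$, gives $\Psi_{S_j}(f)\geq2^{j/4}/K$. On the other hand, $\Psi_{S_j}(f)\geq0$ always, and \eqref{eq:stopping} gives $\E\Psi_{S_j}(f)\leq\tau+\mathcal E$. Markov's inequality therefore yields
\[
 \PP\{S_j<T\}\leq\min\bigl\{1,K(\tau+\mathcal E)2^{-j/4}\bigr\}.
\]

\parhead{Closing the estimate.}
Summing over $j$, we obtain
\[
 \mathcal E\leq K\log(2+\tau+\mathcal E)\leq K\log(2+\tau)+K\log(1+\mathcal E).
\]
The last term is at most $\mathcal E/2$ plus a universal constant. Since $\mathcal E$ is finite, the proposition follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $C$ is closed. The equations imposed after time $T$ include the real equations $\ip{h_m}{x}=0$ for $m>T$, which are independent of $\mathcal F_T$. Applying \eqref{eq:real-mean} to $C_T$ shows that
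\[
 \E[N_C-T\mid\mathcal F_T]\leq\delta^{(T)}+\tfrac12\leq\delta_0+\tfrac12.
\]
For every $1$-Lipschitz $f$,
\[
 |\Psi_T(f)-f(2N_C)|\leq\delta^{(T)}+2(N_C-T).
\]
Together with \eqref{eq:stopping} at $S=T$, these estimates give $\dW(2N_C,V_C)\leq\mathcal E+3\delta_0+1$. Proposition~\ref{prop:total-error} proves \eqref{eq:main}.

Now let $C$ be an arbitrary convex cone, with closure $\overline C$. Choose an increasing sequence of polyhedral cones $D_j\subseteq C$ whose union is dense in $C$. Then $D_j\to\overline C$, so $\delta(D_j)\to\delta$ and $\tau(D_j)\to\tau$. Since $N_{D_j}\leq N_C\leq N_{\overline C}$, the result for closed cones implies
\[
 \E|N_{\overline C}-N_C|\leq\limsup_{j\to\infty}\bigl(\E N_{\overline C}-\E N_{D_j}\bigr)\leq K\log(2+\tau).
\]
The triangle inequality gives \eqref{eq:main} for $C$. The estimate for the mean is the case $f(x)=x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
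There is a universal constant $K$ such that $\tau\upsilon_k(C)\leq K$ for all $C$ and $k$. Otherwise a sequence of counterexamples would have $\tau\to\infty$ and would contradict Theorem~\ref{thm:kabluchko}(3).

Let $\ell\geq1$ be an integer. Bound the indicator of $(-\infty,2m]$ from above and from below by $1/\ell$-Lipschitz functions that differ from it only on an interval of length $\ell$. This gives
\[
 \bigl|\PP\{N_C\leq m\}-\PP\{V_C\leq2m\}\bigr|\leq\frac{\dW(2N_C,V_C)}\ell+\frac{K\ell}\tau.
\]
For $\tau\geq1$, take $\ell=\lceil\sqrt{\tau\log(2+\tau)}\,\rceil$ to obtain \eqref{eq:kolmogorov}. For $\tau<1$, that estimate is trivial.

If $\tau(C_j)\to\infty$, then Theorem~\ref{thm:main} shows that the Wasserstein distance between $(2N_{C_j}-\delta(C_j))/\tau(C_j)$ and $(V_{C_j}-\delta(C_j))/\tau(C_j)$ tends to zero. The second sequence is asymptotically standard normal by Theorem~\ref{thm:kabluchko}(3), and hence so is the first.

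Conversely, suppose that $\tau(C_j)\leq M$ along a subsequence. The standardized variables then take values in translated lattices of spacing at least $2/M$. Each of them gives probability zero to at least one of the intervals $(-1/M,0)$ and $(0,1/M)$. This excludes convergence to a standard Gaussian law.
\end{proof}

\appendix

\section{The expected Gram determinant of two Gaussian vectors}

The following calculation was used in the proof of Lemma~\ref{lem:expansion}.

\begin{lemma}[Shifted Gram determinant]\label{lem:gram}
Let $X_1,X_2$ be centered, jointly Gaussian vectors with the same covariance matrix $M$, and suppose that $S=\E[X_2X_1^\T]$ is skew-symmetric. For fixed vectors $a,b$ and $r\in\R$,
\[
 \E\Delta(X_1+ra,X_2+rb)=\Gamma_0+\Gamma_1r^2+\Delta(a,b)r^4,
\]
where
\begin{align*}
 \Gamma_0&=(\tr M)^2-\norm M_{\HS}^2+3\norm S_{\HS}^2,\\
 \Gamma_1&=(\norm a^2+\norm b^2)\tr M-\ip a{Ma}-\ip b{Mb}+6\ip b{Sa}.
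\end{align*}
\end{lemma}

\begin{proof}
The odd powers of $r$ have zero expectation by symmetry, and the coefficient of $r^4$ is immediate. Wick's formula and $\tr S=0$ give
\[
 \E[\norm{X_1}^2\norm{X_2}^2]=(\tr M)^2+2\norm S_{\HS}^2,\qquad
 \E\ip{X_1}{X_2}^2=\norm M_{\HS}^2-\norm S_{\HS}^2.
\]
Their difference is $\Gamma_0$. The coefficient of $r^2$ in $\Delta(X_1+ra,X_2+rb)$ is
\[
 \norm a^2\norm{X_2}^2+\norm b^2\norm{X_1}^2+4\ip a{X_1}\ip b{X_2}
 -\bigl(\ip a{X_2}+\ip b{X_1}\bigr)^2-2\ip ab\ip{X_1}{X_2}.
\]
Taking expectations and using $\E[\ip a{X_1}\ip b{X_2}]=\ip b{Sa}=-\E[\ip a{X_2}\ip b{X_1}]$ gives $\Gamma_1$.
\end{proof}

\end{document}
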